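\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3.5cm,right=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\hr}{\widehat r}
\newcommand{\hd}{\widehat d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\vol}{vol}

\title[Reconstruction of manifolds by a discrete eikonal equation]
{Reconstruction of manifolds from partial distance data\\
by a discrete eikonal equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fefferman, Ivanov, Lassas, Lu and Narayanan proved that a closed Riemannian
manifold of bounded geometry can be stably reconstructed from noisy distances
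between its points and a net in a small open subset. We give a short proof of
their theorem, in which neither coordinates nor the metric tensor are
reconstructed. Two data points are joined by an edge if they take part in a
finite difference form of the eikonal equation, and distances are found by
counting edges. For noise of size $\e$, the error in the distances improves
from $O(\e^{1/8})$ to $O(\e^{1/2})$, and the bi-Lipschitz distortion of the
reconstructed manifold improves from $O(\e^{1/12})$ to $O(\e^{1/3})$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $(M,g)$ is a connected closed Riemannian manifold with
distance function $d$ and dimension $n\ge2$. Its geometry is controlled by one
parameter $\Lambda\ge1$:
\begin{equation}\label{bounds}
\diam(M)\le\Lambda,\qquad \inj(M)\ge\Lambda^{-1},\qquad |\Sec_M|\le\Lambda^2 .
\end{equation}
Observations are made in an open set $U\subset M$, of which we assume only that
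it contains a ball $B(x_0,R)$ with $R>\Lambda^{-1}$. A subset of $A\subset M$ is
called a $\delta$-net in $A$ if every point of $A$ lies within distance $\delta$
of it.

Fefferman, Ivanov, Lassas, Lu and Narayanan \cite{FILLN} showed that approximate
distances from the points of $M$ to a net in $U$ suffice to approximate all of
$M$. Our purpose is to give a simpler proof of this fact.

\subsection{Formulation of the data}

Let $Y$ be a finite $\e_0$-net in $U$. The data are finitely many vectors
$\hr_1,\dots,\hr_I\in\R^Y$, which we regard as functions on $Y$. We say that a
point $x\in M$ \emph{corresponds to} the index $i\in\{1,\dots,I\}$ if
\begin{equation}\label{corr}
|\hr_i(y)-d(x,y)|<\e_1\quad\text{for all }y\in Y.
\end{equation}
The hypotheses on the data are those of \cite{FILLN}:
\begin{itemize}
\item[(a1)] to every index there corresponds at least one point of $M$;
\item[(a2)] every point of $M$ corresponds to at least one index.
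\end{itemize}
The parameters $n,\Lambda,\e_1$ are known. The positions of the points,
including those of $Y$, are not.

\subsection{Main result}

\begin{theorem}\label{main}
For $n\ge2$ and $\Lambda\ge1$ there are constants $\widehat\e_1\in(0,1)$ and
$C_0,C_1,C_2>1$, explicitly computable from $n$ and $\Lambda$, with the following
property. Let $M,U,Y$ be as above, let $0<\e_0\le\e_1<\widehat\e_1$, and let
$\hr_1,\dots,\hr_I$ satisfy (a1) and (a2).
\begin{itemize}
\item[(1)] Choose any points $x_1,\dots,x_I$ corresponding to the indices
$1,\dots,I$. They form a $C_0\e_1^{1/2}$-net in $M$, and the numbers
$\hd_{i,i'}$ computed from the data by formula \eqref{dhat} below satisfy
\[
\big|\hd_{i,i'}-d(x_i,x_{i'})\big|\le C_1\e_1^{1/2}
\quad\text{for all }i,i'\in\{1,\dots,I\}.
\]
\item[(2)] From the data one can construct a smooth Riemannian manifold
$(\widehat M,\widehat g)$ that admits a diffeomorphism $F:\widehat M\to M$ with
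\[
L^{-1}d_{\widehat M}(x,x')\le d(F(x),F(x'))\le L\,d_{\widehat M}(x,x')
\quad\text{for all }x,x'\in\widehat M,
\]
where $L=1+C_2\e_1^{1/3}$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.2]{FILLN}. There the net has the same density, the
error in (1) is $C_1\e_1^{1/8}$, and $L=1+C_2\e_1^{1/12}$. That theorem also
assumes that a point of $Y$ near $x_0$ is marked, which is not needed here.

The work lies in claim (1), which we prove using only the Rauch and Hessian
comparison estimates. Once all mutual distances are approximately known,
claim (2) follows from the theorem of \cite{FIKLN} on complete distance data.
This last step is the same as in \cite{FILLN}.

\section{The discrete eikonal equation and the local result}\label{sec-procedure}

\subsection{The reconstruction procedure}

We fix the notation
\[
\e=\e_1,\qquad h=\e^{1/2},\qquad \rho=(20\Lambda)^{-1},
\]
and write $\|\cdot\|$ for the maximum norm on $\R^Y$.

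The idea is as follows. Suppose that $z_m=\exp_x\xi_m$, $m=1,\dots,n$, are close
to $x$, and let $v$ be the unit direction from $x$ to a point $q$. If
$d(\cdot,q)$ is regular near $x$, then
\[
\sum_{m=1}^n\big(d(x,q)-d(z_m,q)\big)^2\approx\sum_{m=1}^n\ip{\xi_m}{v}^2 .
\]
If the $\xi_m$ are orthogonal and have length $t$, the right side equals $t^2$
for every $q$. This is a discrete form of the eikonal equation
$|\nabla d(\cdot,q)|^2=1$. Conversely, the right side is a quadratic form in $v$.
If it is close to $t^2$ for the directions leading to $U$, then it is close to
$t^2$ for all directions, and so no $\xi_m$ can be much longer than $t$.

The first definition selects the points $q$ that we use. They are those which
lie almost on a shortest path from $x$ to another point $p\in Y$.

\begin{definition}\label{def-Yi}
For an index $i$, let $Y_i$ be the set of $q\in Y$ for which there is $p\in Y$
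with
\begin{gather}
\hr_i(q)\ge3\rho,\qquad \hr_i(p)-\hr_i(q)\ge3\rho,\label{far}\\
\hr_i(p)-\hr_i(q)\ge\hr_k(p)-\hr_k(q)-8\e\quad\text{for all }k=1,\dots,I.
\label{straight}
\end{gather}
\end{definition}

\begin{definition}\label{def-nb}
An index $k$ is a \emph{neighbor} of $i$ if there are indices
$k_1=k,k_2,\dots,k_n$ and a number $t\in[0,h]$ such that
$\|\hr_i-\hr_{k_m}\|\le2h$ for all $m$, and
\begin{equation}\label{eikonal}
\Big|\sum_{m=1}^n\big(\hr_i(q)-\hr_{k_m}(q)\big)^2-t^2\Big|\le C_3h^3
\quad\text{for all }q\in Y_i.
\end{equation}
Here $C_3$ is the constant of Theorem \ref{local} below.
\end{definition}

Let $\Gamma$ be the graph on $\{1,\dots,I\}$ in which two indices are joined when
one of them is a neighbor of the other. We set
\begin{equation}\label{dhat}
\hd_{i,i'}=h\cdot\big(\text{the least number of edges in a path from $i$ to $i'$
in }\Gamma\big).
\end{equation}
For given $i,k_1,\dots,k_n$, the existence of $t$ in \eqref{eikonal} means that
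finitely many known intervals have a common point. Hence, for fixed $n$, the
numbers \eqref{dhat} are found in a number of operations polynomial in $I$ and
$|Y|$.

Theorem \ref{main} is deduced from the following local result.

\begin{theorem}\label{local}
There are positive constants $\widehat\e_1,C_3,C_4$, explicitly computable from
$n$ and $\Lambda$, such that the following holds under the hypotheses of Theorem
\ref{main}. Let $x$ correspond to $i$ and let $z$ correspond to $k$.
\begin{itemize}
\item[(1)] If $d(x,z)\le h$, then $k$ is a neighbor of $i$.
\item[(2)] If $k$ is a neighbor of $i$, then $d(x,z)\le h+C_4h^2$.
\end{itemize}
\end{theorem}

\subsection{Earlier work}

Recovering a manifold from its distance functions is a standard step in the
solution of inverse spectral problems, see \cite{KKL}. For exact data, it is a
classical part of this step that the metric is determined by the fact that the
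differentials of distance functions have unit length. For distances to the
boundary, H\"older stability was proved by Katsuda, Kurylev and Lassas
\cite{KaKL} under a bound on the derivative of the curvature. Lipschitz stability
is known when the distance representation is a local isometry \cite{IKLSS}. In
the class \eqref{bounds}, Ivanov \cite{Iv} proved that the representation by
distance differences on an open set is bi-Lipschitz, and obtained stability
without a rate.

The closest work is \cite{FILLN}, whose Sections 3--8 and Appendix contain the
only earlier proof of the theorem that we know of. That proof finds a
well-conditioned basis of directions from $x$ to $U$ by estimating angles between
geodesics to separated points, and locates sample points along these directions.
It then approximates the Gram matrix of the basis and the normal coordinates, and
inverts the matrix to get local distances. Points near $x_0$ and far from $x_0$
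are treated separately. The test \eqref{eikonal} replaces all of these steps.

Several of our ingredients have precedents. Lemma \ref{lem-excess} is a form of
\cite[Lemma 5.1]{FILLN}, see also \cite{KaKL} and \cite[Lemmas 2.5, 2.6]{Iv}, and
condition \eqref{straight} is a variant of the test for almost minimizing paths
in \cite{FILLN}. Lemma \ref{lem-var} is known for exactly minimizing paths
\cite[Corollary 3.2]{Iv}, and with a larger error for almost minimizing ones
\cite[Proposition 4.3]{FILLN}. Both papers obtain it from a study of the
continuation of a geodesic past its endpoint. We instead exchange the endpoints
of two geodesics, in the spirit of Mather's crossing lemma \cite{Ma}. Lemma
\ref{lem-quad} combines the volume argument of \cite[Lemma 2.8]{Iv} with an
elementary inequality of Remez type, cf.\ \cite{BG}. Passing from local to global
distances by shortest paths in a graph is standard, see \cite{TSL,FILLN}.

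\smallskip
Section \ref{sec-prel} lists the comparison estimates that we use. The three
geometric lemmas are proved in Sections \ref{sec-var} and \ref{sec-dir}. Theorem
\ref{local} is proved in Section \ref{sec-local}, and Theorem \ref{main} in
Section \ref{sec-global}.

\section{Preliminaries}\label{sec-prel}

\subsection{Notations}

We write $|xy|=d(x,y)$. A shortest geodesic from $x$ to $y$ is denoted by $[xy]$,
and its \emph{direction} is its unit tangent vector at $x$. The letters $C,c$ and
the symbol $O(\cdot)$ involve positive constants that depend only on $n,\Lambda$
and may change from line to line. All of them can be computed by following the
proofs. We always take $\widehat\e_1$ so small that $h\le\rho/4$. In particular,
$4\e\le h$.

\subsection{Comparison estimates}

The bounds \eqref{bounds} have the following standard consequences for every
$x\in M$, see e.g.\ \cite{Pe}.
\begin{itemize}
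\item[(G1)] The map $\exp_x$ is $C$-Lipschitz on $\{\xi\in T_xM:|\xi|\le\Lambda\}$.
\item[(G2)] The map $\exp_x^{-1}$ is $2$-Lipschitz on $B(x,10\rho)$. In
particular, $\vol B(x,\rho)\ge c$.
\item[(G3)] If $\rho\le|xw|\le2\rho$, $v$ is the direction of $[xw]$, and
$|\xi|\le\rho/2$, then
\[
d(\exp_x\xi,w)=|xw|-\ip{\xi}{v}+O(|\xi|^2).
\]
\end{itemize}
Indeed, Jacobi fields along unit speed geodesics satisfy $|J''|\le\Lambda^2|J|$,
which gives (G1) regardless of conjugate points. Rauch's theorem in $B(x,20\rho)$
gives (G2). Statement (G3) is Taylor's formula, since by Hessian comparison the
Hessian of $d(\cdot,w)$ is bounded by $C$ where $\rho/2\le d(\cdot,w)\le5\rho/2$.

If $|xq|\ge\rho$ and $v$ is the direction of any $[xq]$, we may apply (G3) to the
point $w\in[xq]$ with $|xw|=\rho$. The triangle inequality then gives
\begin{equation}\label{upper}
d(\exp_x\xi,q)\le|xq|-\ip{\xi}{v}+C|\xi|^2\quad\text{for }|\xi|\le\rho/2 .
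\end{equation}

\section{First variation along paths of small excess}\label{sec-var}

In this section we fix $p,q\in M$ with $|pq|\ge\rho$ and consider the
\emph{excess}
\[
e(x)=e_{p,q}(x)=|xq|+|qp|-|xp|\ge0 .
\]
A point of small excess is nearly determined by its distance to $q$.

\begin{lemma}\label{lem-excess}
If $|aq|\ge\rho$ and $|bq|\ge\rho$, then
\[
|ab|\le C\big||aq|-|bq|\big|+C\sqrt{e(a)+e(b)} .
\]
\end{lemma}

\begin{proof}
Let $u_p,u_a,u_b\in T_qM$ be the directions of $[qp],[qa],[qb]$. Put
$\zeta=u_p+u_a$ and $q'=\exp_q(\tau\zeta)$, where $0<\tau\le\rho/4$. Applying
\eqref{upper} twice at $q$, we get
\[
|ap|\le|aq'|+|q'p|\le|aq|+|qp|-\tau|\zeta|^2+C\tau^2|\zeta|^2 .
\]
Fixing $\tau$ with $C\tau\le1/2$ gives $|u_p+u_a|^2\le Ce(a)$. The same holds for
$b$, so $|u_a-u_b|\le C\sqrt{e(a)+e(b)}$. Now apply (G1) to
$a=\exp_q(|aq|u_a)$ and $b=\exp_q(|bq|u_b)$.
\end{proof}

At a point of small excess, \eqref{upper} is almost an equality.

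\begin{lemma}\label{lem-var}
Let $|xq|\ge2\rho$, let $v$ be the direction of any $[xq]$, and let
$z=\exp_x\xi$ with $|\xi|\le\rho/2$. Then
\[
\big||xq|-|zq|-\ip{\xi}{v}\big|\le e(x)+C|\xi|^2 .
\]
\end{lemma}

\begin{proof}
Put $\Delta=|zq|-|xq|+\ip{\xi}{v}$. By \eqref{upper}, $\Delta\le C|\xi|^2$, so
only a lower bound is needed. Let $w\in[xq]$ and $w'\in[zq]$ be the points at
distance $|xq|-\rho\ge\rho$ from $q$. Then
\[
|xw|=\rho,\qquad |zw'|=\rho+|zq|-|xq|,\qquad |xw'|=\rho+\eta,
\]
where $0\le\eta\le2|\xi|\le\rho$ by the triangle inequality. Since
$|wp|\ge|xp|-\rho$ and $|w'p|\ge|xp|-\rho-\eta$, we have $e(w)\le e(x)$ and
$e(w')\le e(x)+\eta$. Let $v'$ be the direction of $[xw']$. By (G2) and Lemma
\ref{lem-excess},
\[
\rho|v-v'|\le|\rho v-(\rho+\eta)v'|\le2|ww'|\le C\sqrt{e(x)+\eta}.
\]
The inequality of arithmetic and geometric means therefore gives
\[
|\ip{\xi}{v-v'}|\le e(x)+\eta+C|\xi|^2 .
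\]
Finally, $|zw'|=\rho+\eta-\ip{\xi}{v'}+O(|\xi|^2)$ by (G3). Hence
\[
\Delta=|zw'|-\rho+\ip{\xi}{v}=\eta+\ip{\xi}{v-v'}+O(|\xi|^2)
\ge-e(x)-C|\xi|^2 .\qedhere
\]
\end{proof}

\section{Quadratic forms on directions to the measurement domain}\label{sec-dir}

For $x\in M$, let $V_x\subset T_xM$ be the set of directions of all shortest
geodesics from $x$ to points of
\[
P_x=B(x_0,10\rho)\setminus B(x,8\rho).
\]

\begin{lemma}\label{lem-quad}
The set $V_x$ is nonempty, and every quadratic form $Q$ on $T_xM$ satisfies
\[
\max_{|v|=1}|Q(v)|\le C\sup_{v\in V_x}|Q(v)| .
\]
\end{lemma}

\begin{proof}
A geodesic of length $18\rho<\inj(M)$ with midpoint $x_0$ is shortest, so one of
its endpoints is at distance at least $9\rho$ from $x$. The ball of radius $\rho$
about that endpoint lies in $P_x$. Thus $\vol P_x\ge c$ by (G2).

Let $\mu=\sup_{V_x}|Q|$. Then $P_x\subset\exp_x(E)$, where
\[
E=\{\zeta\in T_xM:\ |\zeta|\le\Lambda,\ |Q(\zeta)|\le\Lambda^2\mu\},
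\]
so $\vol E\ge c$ by (G1). We may assume $Q\ne0$ and write
$Q(\zeta)=\sum\lambda_m\zeta_m^2$ in orthonormal coordinates, with
$|\lambda_1|=\max_{|v|=1}|Q(v)|$. For fixed $\zeta_2,\dots,\zeta_n$, the condition
$\zeta\in E$ confines $\zeta_1^2$ to an interval of length
$\beta=2\Lambda^2\mu/|\lambda_1|$, and hence $\zeta_1$ to a set of measure at
most $2\sqrt\beta$. By Fubini's theorem,
$c\le\vol E\le(2\Lambda)^{n-1}\,2\sqrt\beta$. This gives $|\lambda_1|\le C\mu$.
\end{proof}

\section{Local reconstruction}\label{sec-local}

We first express the lemmas of Section \ref{sec-var} in terms of the data.

\begin{lemma}\label{lem-data}
Let $x$ correspond to $i$.
\begin{itemize}
\item[(1)] For every $q\in Y_i$ there is a unit vector $v\in T_xM$ such that
\begin{equation}\label{linear}
\hr_i(q)-\hr_k(q)=\ip{\xi}{v}+O(|\xi|^2+h^2)
\end{equation}
whenever $|\xi|\le\rho/2$ and $\exp_x\xi$ corresponds to $k$.
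\item[(2)] For every $v\in V_x$ there is $q\in Y_i$ such that \eqref{linear}
holds for all such $\xi$ and $k$.
\item[(3)] If $z$ corresponds to $k$ and $s=\|\hr_i-\hr_k\|\le2h$, then
$|xz|\le C\sqrt{s+\e}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $p$ be as in Definition \ref{def-Yi}. By (a2), the point $q$ itself
corresponds to some index $l$, and $\hr_l(p)-\hr_l(q)\ge|pq|-2\e$. So
\eqref{straight} and \eqref{corr} give $|xp|-|xq|\ge|pq|-12\e$. Together with
\eqref{far}, this shows that
\begin{equation}\label{good}
|xq|\ge2\rho,\qquad |pq|\ge|xp|-|xq|\ge\rho,\qquad e_{p,q}(x)\le12\e .
\end{equation}
As $\e=h^2$, Lemma \ref{lem-var} and \eqref{corr} give \eqref{linear} for the
direction $v$ of $[xq]$.

(2) Let $v$ be the direction of $[x\bar p]$ with $\bar p\in P_x$, and take
$\bar q\in[x\bar p]$ with $|\bar p\bar q|=4\rho$. Then $|x\bar q|\ge4\rho$ and
$e_{\bar p,\bar q}(x)=0$. Since $\bar p,\bar q\in B(x_0,14\rho)\subset U$, there
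are $p,q\in Y$ with $|p\bar p|\le\e$ and $|q\bar q|\le\e$. By \eqref{corr} and
(a1), for every index $l$,
\[
\hr_i(q)\ge4\rho-2\e,\qquad \hr_i(p)-\hr_i(q)\ge4\rho-4\e,\qquad
\hr_l(p)-\hr_l(q)\le4\rho+4\e .
\]
Hence $q\in Y_i$. The left side of \eqref{linear} differs from
$|x\bar q|-d(\exp_x\xi,\bar q)$ by at most $4\e$, so \eqref{linear} follows from
Lemma \ref{lem-var} for the pair $\bar p,\bar q$.

(3) By (2) and Lemma \ref{lem-quad}, $Y_i$ is nonempty, so there are $p,q\in Y$
satisfying \eqref{good}. For $y\in Y$ we have
$\big||zy|-|xy|\big|\le s+2\e\le\rho$. Hence $|zq|\ge\rho$ and
$e_{p,q}(z)\le2s+16\e$. Now apply Lemma \ref{lem-excess} to $x$ and $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
(1) Let $t=|xz|\le h$, and choose an orthonormal basis $u_1,\dots,u_n$ of $T_xM$
with $z=\exp_x(tu_1)$. By (a2), each point $\exp_x(tu_m)$ corresponds to an index
$k_m$, and we may take $k_1=k$. Then $\|\hr_i-\hr_{k_m}\|\le t+2\e\le2h$. For
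$q\in Y_i$, Lemma \ref{lem-data}(1) provides a unit vector $v$ with
\[
\sum_{m=1}^n\big(\hr_i(q)-\hr_{k_m}(q)\big)^2
=\sum_{m=1}^n\big(t\ip{u_m}{v}+O(h^2)\big)^2=t^2+O(h^3).
\]
We define $C_3$ to be the constant in the last term. Then \eqref{eikonal} holds.

(2) Let $k_1,\dots,k_n$ and $t$ be as in Definition \ref{def-nb}. By (a1), choose
points $z_m$ corresponding to $k_m$, with $z_1=z$. Write $z_m=\exp_x\xi_m$ with
$|\xi_m|=|xz_m|$, and put
\[
\ell=\max\{h,|\xi_1|,\dots,|\xi_n|\},\qquad
Q(\zeta)=\sum_{m=1}^n\ip{\xi_m}{\zeta}^2-t^2|\zeta|^2 .
\]
By Lemma \ref{lem-data}(3), $\ell\le C\sqrt h$. In particular $\ell\le\rho/2$ if
$\widehat\e_1$ is small. For $v\in V_x$, Lemma \ref{lem-data}(2) provides
$q\in Y_i$ with
\[
\hr_i(q)-\hr_{k_m}(q)=\ip{\xi_m}{v}+O(\ell^2),\qquad m=1,\dots,n.
\]
Substituting this in \eqref{eikonal} gives $|Q(v)|\le C\ell^3$. By Lemma
\ref{lem-quad}, such a bound holds for all unit vectors $v$. Since
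$Q(\xi_m/|\xi_m|)\ge|\xi_m|^2-h^2$ whenever $\xi_m\neq0$, we obtain
\[
\ell^2\le h^2+C\ell^3 .
\]
As $\ell\le C\sqrt h$, the last term is at most $\ell^2/2$ if $\widehat\e_1$ is
small. So $\ell^2\le2h^2$, and the same inequality now gives
$\ell^2\le h^2+Ch^3$. Therefore $|xz|\le\ell\le h+C_4h^2$.
\end{proof}

\section{Global reconstruction}\label{sec-global}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By (a2), any $x\in M$ corresponds to some index $i$. Lemma \ref{lem-data}(3) with
$k=i$ and $z=x_i$ gives $|xx_i|\le C\e^{1/2}$. This proves the statement about
the net.

Fix $i,i'$, let $D=|x_ix_{i'}|$, and let $N$ be the distance from $i$ to $i'$ in
$\Gamma$. Cut $[x_ix_{i'}]$ into $\lfloor D/h\rfloor+1$ equal pieces. Assign to
each division point an index to which it corresponds, using $i$ and $i'$ at the
ends. By Theorem \ref{local}(1), each of these indices is a neighbor of the
previous one. Hence $N$ is finite and
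\[
hN\le D+h\le2\Lambda .
\]
Conversely, Theorem \ref{local}(2) and the triangle inequality along a shortest
path in $\Gamma$ give
\[
D\le N(h+C_4h^2)\le hN+2\Lambda C_4h .
\]
Since $\hd_{i,i'}=hN$ and $h=\e^{1/2}$, the claim follows.
\end{proof}

For claim (2) we use the following special case of
\cite[Corollary 1.10]{FIKLN}, in which all mutual distances in a net are given.

\begin{theorem}[Fefferman, Ivanov, Kurylev, Lassas, Narayanan]\label{whitney}
For $n\ge2$ and $K>0$ there are $\delta_0(n,K)>0$ and $C(n)>0$ with the following
property. Let $0<\delta<\delta_0(n,K)$, and let $M$ be a closed Riemannian
$n$-manifold with $|\Sec_M|\le K$ and $\inj(M)>2(\delta/K)^{1/3}$. Let $X$ be a
finite $\delta$-net in $M$, and let $\widetilde d:X\times X\to[0,\infty)$ satisfy
$|\widetilde d-d|<\delta$ on $X\times X$. Then from $\widetilde d$ one can
construct a smooth compact Riemannian manifold $\widehat M$ that admits a
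diffeomorphism onto $M$ with bi-Lipschitz constant $1+C(n)K^{1/3}\delta^{2/3}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Condition \eqref{corr} is open in $x$, so the points $x_1,\dots,x_I$ can be chosen
distinct. By claim (1), if $\widehat\e_1$ is small, then Theorem \ref{whitney}
applies with $X=\{x_1,\dots,x_I\}$, $\widetilde d(x_i,x_{i'})=\hd_{i,i'}$,
$K=\Lambda^2$ and $\delta=(C_0+C_1)\e_1^{1/2}$. The resulting bi-Lipschitz
constant is at most $1+C_2\e_1^{1/3}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG}
Yu. Brudnyi, M. Ganzburg, \emph{On an extremal problem for polynomials in $n$
variables}, Math. USSR Izv. \textbf{7} (1973), 345--356.

\bibitem{FIKLN}
C. Fefferman, S. Ivanov, Y. Kurylev, M. Lassas, H. Narayanan,
\emph{Reconstruction and interpolation of manifolds I: The geometric Whitney
problem}, Found. Comput. Math. \textbf{20} (2020), 1035--1133.

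\bibitem{FILLN}
C. Fefferman, S. Ivanov, M. Lassas, J. Lu, H. Narayanan,
\emph{Reconstruction and interpolation of manifolds II: Inverse problems with
partial data for distances observations and for the heat kernel},
Amer. J. Math. (2025), arXiv:2111.14528.

\bibitem{IKLSS}
J. Ilmavirta, A. Kykk\"anen, M. Lassas, T. Saksala, A. Shedlock,
\emph{Lipschitz stability of travel time data}, arXiv:2410.16224.

\bibitem{Iv}
S. Ivanov, \emph{Distance difference representations of Riemannian manifolds},
Geom. Dedicata \textbf{207} (2020), 167--192. Numbering as in arXiv:1806.05257.

\bibitem{KKL}
A. Katchalov, Y. Kurylev, M. Lassas, \emph{Inverse Boundary Spectral Problems},
Chapman \& Hall/CRC, 2001.

\bibitem{KaKL}
A. Katsuda, Y. Kurylev, M. Lassas, \emph{Stability of boundary distance
representation and reconstruction of Riemannian manifolds},
Inverse Probl. Imaging \textbf{1} (2007), 135--157.

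\bibitem{Ma}
J. Mather, \emph{Action minimizing invariant measures for positive definite
Lagrangian systems}, Math. Z. \textbf{207} (1991), 169--207.

\bibitem{Pe}
P. Petersen, \emph{Riemannian Geometry}, Springer, 1998.

\bibitem{TSL}
J. Tenenbaum, V. de Silva, J. Langford, \emph{A global geometric framework for
nonlinear dimensionality reduction}, Science \textbf{290} (2000), 2319--2323.

\end{thebibliography}

\end{document}
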